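\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\title{A Short Proof that Treewidth Equals Trelliswidth\\
for MDS and Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\F{\mathbb{F}}
\def\cC{{\mathcal C}}
\def\RM{\mathrm{RM}}
\def\wt{\mathrm{wt}}

\begin{document}
\maketitle

\begin{abstract}
The treewidth and the trelliswidth of a linear code measure the complexity
of its best realization on a tree and on a path, respectively. Kashyap and
Thangaraj showed that the two agree for maximum distance separable codes and
for binary Reed-Muller codes, and found their common value. We give a short,
self-contained proof of these results, including the explicit formulas. The
proof matches every position of the trellis with a node of the tree that is
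at least as complex, so it never has to locate the worst position. For
Reed-Muller codes, the comparison follows from two elementary inequalities
about binary expansions.
\end{abstract}

\section{Introduction}

A tree realization of a linear code $\cC$ distributes the coordinates of
$\cC$ over the nodes of a tree, and describes the code through state spaces
on the edges and local constraint codes at the nodes \cite{For01}. The cost
of maximum-likelihood decoding on such a realization is governed by the
largest dimension of a local constraint code \cite{For03}. Minimizing this
dimension over all trees gives the \emph{treewidth} $\kappa(\cC)$.
Minimizing it over paths with one coordinate per node gives the
\emph{trelliswidth} $\tau(\cC)$. Thus $\kappa(\cC)\le\tau(\cC)$. Forney
\cite{For03} found that the inequality can be strict, and Kashyap
\cite{Kas09} that the gap can be arbitrarily large.

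Kashyap and Thangaraj \cite{KT12} proved that there is no gap for maximum
distance separable (MDS) codes or for binary Reed-Muller codes. Theirs is
the only earlier proof that we know of. For a Reed-Muller code of length
$n$, they choose a node that splits the coordinates into three parts, and
compare this split with the particular split
$(1,\lfloor n/3\rfloor,\lfloor 2n/3\rfloor)$. The comparison rests on an
induction, organized in four auxiliary lemmas, that follows the alternating
binary digits of these numbers. They then evaluate the particular split
using Wei's canonical representations \cite{Wei91}. Finally, binomial
identities match the outcome with the trelliswidth, which is obtained
separately from results of Berger and Be'ery \cite{BB93} and of Blackmore
and Norton \cite{BN00}.

In this paper, we keep two ideas from \cite{KT12}: a node is chosen by
counting leaves, and the smallest of its three parts is then shared out
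between the other two. The change is that we compare with an
\emph{arbitrary} split $(1,i,j)$, that is, with an arbitrary position of the
trellis. This more general comparison is easier to prove, because it
separates into two inequalities in which no special numbers occur. One goes
back to Graham \cite{Gra70}, the other is a companion in the opposite
direction, and each takes a few lines. Moreover, the comparison gives
$\kappa=\tau$ directly, without evaluating either side. The explicit value
comes from a one-step recursion. We also prove the known facts about
Reed-Muller codes that we use, so no result on their weight hierarchy or
trellis complexity is assumed.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:strategy}
gives a criterion for $\kappa=\tau$. The criterion is applied to MDS codes
in Section~\ref{sec:mds} and to Reed-Muller codes in Section~\ref{sec:RM}.
Two short calculations are placed in appendices.

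\section{Preliminaries and Notation}\label{sec:prelims}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Throughout,
$\cC$ is a linear code of length $n$ and dimension $k\ge1$, with coordinates
indexed by $I=[0,n-1]$. For $J\subseteq I$, the subcode consisting of the
words that vanish outside $J$ is denoted by $\cC_J$.

\subsection{Treewidth and trelliswidth}

Let $T$ be a tree, and let $\omega$ map $I$ to the nodes of $T$. The
\emph{branches} at a node $v$ are the components of $T-v$. In the minimal
realization of $\cC$ on $(T,\omega)$, the local constraint code at $v$ has
dimension \cite{For03}
\begin{equation}\label{eq:kv}
\kappa_v=k-\sum_{B}\dim\cC_{\omega^{-1}(B)},
\end{equation}
where $B$ runs over the branches at $v$. As in \cite{KT12}, we take
(\ref{eq:kv}) as a definition. Then $\kappa(\cC)$ is the minimum of
$\max_v\kappa_v$ over all pairs $(T,\omega)$, and $\tau(\cC)$ is the minimum
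over the pairs in which $T$ is a path and $\omega$ is a bijection.

If $k=n$, then $\kappa_v=|\omega^{-1}(v)|$, and so
$\kappa(\cC)=\tau(\cC)=1$.

A tree is \emph{cubic} if every node other than a leaf has degree three. For
$n\ge2$, it is standard that $\kappa(\cC)$ is attained on a cubic tree, with
$\omega$ a bijection onto the leaves \cite{For03,Kas09}. To see this, note
that $\dim\cC_J$ is superadditive over disjoint sets $J$. Hence
$\max_v\kappa_v$ does not increase if we move each coordinate to a new leaf
attached to its node, and then repeatedly split nodes of degree more than
three into two adjacent nodes of smaller degree. Leaves and degree-two nodes
that carry no coordinate can then be deleted and suppressed, respectively.

\subsection{Dimension profiles}

We say that $\cC$ has \emph{profile} $U$ if
\[
\dim\cC_J\le U(|J|)\qquad\text{for all }J\subseteq I,
\]
with equality for all the segments $J=[0,s-1]$ and $J=[n-s,n-1]$,
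$0\le s\le n$. In particular, $U(0)=0$.

Suppose that this holds. In any coordinate order, the node of the path with
$i$ nodes on one side and $j$ on the other has $\kappa_v\ge k-U(i)-U(j)$,
and the natural order gives equality. This argument, due to Kasami et al.\
\cite{KTFL93}, shows that
\begin{equation}\label{eq:tau}
\tau(\cC)=k-\min\{U(i)+U(j):\ i,j\ge0,\ i+j=n-1\}.
\end{equation}

\section{The Proof Strategy}\label{sec:strategy}

Given a pair $(i,j)$ as in (\ref{eq:tau}), we look for a node whose two
largest branches fit within $i$ and $j$. The usual proof of the
$\frac13$--$\frac23$ separator theorem for trees supplies one, once its
threshold is left free.

\begin{prop}\label{prop:sep}
Let $1\le i\le j$ and $i+j=n-1$. Every cubic tree with $n$ leaves has a node
whose three branches contain $c\le a\le b$ of these leaves, where $a\le i$
and $b\le j$.
\end{prop}
\begin{proof}
Root the tree at a leaf. The neighbour of the root has $n-1>i$ leaves below
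it. Among the nodes with more than $i$ leaves below them, let $v$ be one
farthest from the root. Since $i\ge1$, it is not a leaf. Its two lower
branches contain at most $i$ leaves each, and its upper branch contains at
most $n-(i+1)=j$. So two of the three numbers are at most $i$, and all are
at most $j$.
\end{proof}

To pass from $(a,b,c)$ to $(i,j)$, we discard one of the $c$ leaves in the
smallest branch and divide the rest between the other two. All that is
needed is that this does not decrease the sum of the values of $U$.

\begin{prop}\label{prop:crit}
Let $n\ge2$, and let $\cC$ have profile $U$. Suppose that
\begin{equation}\label{eq:share}
U(a)+U(b)+U(c)\le U(a+p)+U(b+q)
\end{equation}
whenever $p,q\ge0$, $c=p+q+1\le\min\{a,b\}$ and $a+b+c=n$. Then
$\kappa(\cC)=\tau(\cC)$.
\end{prop}
\begin{proof}
Let $i\le j$ attain the minimum in (\ref{eq:tau}), and let the coordinates
be placed bijectively on the leaves of a cubic tree. We must find a node $v$
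with $\kappa_v\ge\tau(\cC)$. If $i=0$, any leaf has
$\kappa_v\ge k-U(n-1)=\tau(\cC)$. Otherwise, take the node $v$ of
Proposition~\ref{prop:sep}, and put $p=i-a$ and $q=j-b$. Then $p,q\ge0$ and
$p+q+1=c$, so that
\[
\kappa_v\ge k-U(a)-U(b)-U(c)\ge k-U(i)-U(j)=\tau(\cC).\qedhere
\]
\end{proof}

\section{Treewidth of MDS Codes}\label{sec:mds}

A code is MDS if its minimum distance is $n-k+1$. Equivalently, any $n-k$
columns of a parity-check matrix are linearly independent.

\begin{theorem}[\cite{KT12}]\label{thm:mds}
Every MDS code $\cC$ of length $n$ and dimension $k$ satisfies
$\kappa(\cC)=\tau(\cC)=\min\{k,n-k+1\}$.
\end{theorem}
\begin{proof}
The case $k=n$ was settled in Section~\ref{sec:prelims}, so let
$\rho=n-k\ge1$. Any $s$ columns of a parity-check matrix have rank
$\min\{s,\rho\}$, and hence $\cC$ has profile $U(s)=\max\{0,s-\rho\}$.

If $c\le\rho$, then $U(c)=0$, and (\ref{eq:share}) holds because $U$ is
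non-decreasing. If $c>\rho$, then all five arguments in (\ref{eq:share})
exceed $\rho$, and it reads $n-3\rho\le n-1-2\rho$, which is true. Thus
$\kappa(\cC)=\tau(\cC)$.

Finally, for $i+j=n-1$ we have $U(i)+U(j)\ge\max\{0,n-1-2\rho\}$, with
equality at $i=\rho$. So (\ref{eq:tau}) gives $\tau(\cC)=\min\{k,\rho+1\}$.
\end{proof}

\section{Reed-Muller Codes}\label{sec:RM}

Let $n=2^m$. We identify an integer $x=\sum_\ell x_\ell2^\ell$ in $[0,n-1]$
with its vector of binary digits $(x_0,\ldots,x_{m-1})\in\F_2^m$. The code
$\RM(r,m)$ consists of the functions on $\F_2^m$ given by polynomials of
degree at most $r$ in $X_0,\ldots,X_{m-1}$. For $0\le r\le m$, we write
$\kappa(r,m)$ and $\tau(r,m)$ for its treewidth and trelliswidth.

Let $\wt(x)$ be the number of ones in the binary expansion of $x$. For
integers $t$ and $s\ge0$, put
\[
W_t(s)=|\{x\in[0,s-1]:\ \wt(x)\ge t\}|.
\]
This function does not depend on $m$. The following two inequalities, proved
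in Appendix~A, carry the whole argument.

\begin{lemma}\label{lem:W}
Let $a,p,q$ be non-negative integers.
\begin{itemize}
\item[(a)] If $p\le a$, then $W_t(a)+W_{t-1}(p)\le W_t(a+p)$ for every
integer $t$.
\item[(b)] If $t\ge1$, then $W_t(p+q+1)\le W_{t-1}(p)+W_{t-1}(q)$.
\end{itemize}
\end{lemma}

Part~(a) is a form of a lemma of Graham \cite{Gra70}. Summed over $t\ge1$,
it becomes his inequality $S(a)+S(p)+p\le S(a+p)$ for
$S(s)=\sum_{x<s}\wt(x)$; see also \cite{McI74,AS25}.

\subsection{Trelliswidth of $\RM(r,m)$}

The next proposition restates results of Wei \cite{Wei91} and Kasami et al.\
\cite{KTFL93}, in the counting form used in \cite{BN00,KT12}. It follows
from Lemma~\ref{lem:W}(a) by the customary $|u|u+v|$ induction.

\begin{prop}\label{prop:profile}
The code $\cC=\RM(r,m)$ has profile $W_t$, where $t=m-r$.
\end{prop}
\begin{proof}
We prove $\dim\cC_J\le W_t(|J|)$ by induction on $m$, for all integers $r$.
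(The code is zero for $r<0$, and is the whole space for $r\ge m$.) The case
$m=0$ is immediate. For $m\ge1$, let $J_0,J_1\subseteq\F_2^{m-1}$ be the
slices of $J$ at $X_{m-1}=0$ and $X_{m-1}=1$. The substitution
$X_{m-1}\mapsto1+X_{m-1}$ preserves $\cC$, so we may assume
$|J_0|\le|J_1|$. Write $f\in\cC_J$ as $g+X_{m-1}h$, with $g\in\RM(r,m-1)$
and $h\in\RM(r-1,m-1)$. Then $g$ vanishes outside $J_0$, and if $g=0$, then
$h$ vanishes outside $J_1$. Bounding the kernel and the image of
$f\mapsto g$ by induction, and using Lemma~\ref{lem:W}(a), we get
\[
\dim\cC_J\le W_t(|J_1|)+W_{t-1}(|J_0|)\le W_t(|J|).
\]

If $\wt(x)\ge t$, then $\prod_{\ell:\,x_\ell=0}(1+X_\ell)$ is a codeword
whose last non-zero coordinate is $x$. These words are linearly independent,
so equality holds for $J=[0,s-1]$. Substituting $1+X_\ell$ for every
$X_\ell$ preserves $\cC$ and reverses the order of the coordinates, so
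equality also holds for $J=[n-s,n-1]$.
\end{proof}

In particular $k=W_t(2^m)$, and (\ref{eq:tau}) becomes
\begin{equation}\label{eq:tauRM}
\tau(r,m)=W_t(2^m)-\min_{i+j=2^m-1}\bigl(W_t(i)+W_t(j)\bigr).
\end{equation}
In Appendix~B, we remove the two leading binary digits of $i$ and $j$ to
obtain the following recursion.

\begin{prop}\label{prop:rec}
We have $\tau(0,m)=\tau(m,m)=1$ and, for $0<r<m$,
\[
\tau(r,m)=\binom{m-1}{r}+\tau(r-1,m-2).
\]
\end{prop}

\subsection{Treewidth of $\RM(r,m)$}

We can now prove the main theorem.

\begin{theorem}[\cite{KT12}]\label{thm:RM}
For $0\le r\le m$,
\[
\kappa(r,m)=\tau(r,m)=
\begin{cases}
\sum_{\ell=0}^{r}\binom{m-2\ell-1}{r-\ell}&\text{if }m\ge2r+1,\\[4pt]
1+\sum_{\ell=0}^{m-r-1}\binom{m-2\ell-1}{r-\ell}&\text{if }m\le2r.
\end{cases}
\]
\end{theorem}
\begin{proof}
If $r=m$, then $k=n$ and all three quantities equal $1$. So let $t=m-r\ge1$.
Suppose that $p,q\ge0$ and $c=p+q+1\le\min\{a,b\}$. Applying part~(b) of
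Lemma~\ref{lem:W} once and part~(a) twice, we find
\begin{align*}
W_t(a)+W_t(b)+W_t(c)
&\le\bigl(W_t(a)+W_{t-1}(p)\bigr)+\bigl(W_t(b)+W_{t-1}(q)\bigr)\\
&\le W_t(a+p)+W_t(b+q).
\end{align*}
This is (\ref{eq:share}), so $\kappa(r,m)=\tau(r,m)$ by
Propositions~\ref{prop:crit} and~\ref{prop:profile}.

The recursion in Proposition~\ref{prop:rec} stops after $d=\min\{r,m-r\}$
steps, and gives
\[
\tau(r,m)=1+\sum_{\ell=0}^{d-1}\binom{m-2\ell-1}{r-\ell}.
\]
If $m\le2r$, then $d=m-r$, and this is the stated value. If $m\ge2r+1$, then
$d=r$, and the leading $1$ is the term $\ell=r$ of the stated sum.
\end{proof}

\section{Concluding Remarks}

The equality $\kappa=\tau$ for both families comes from the single
inequality (\ref{eq:share}). For Reed-Muller codes, that inequality holds
whatever the sum $a+b+c$ may be, and Proposition~\ref{prop:rec} is needed
only to write down the common value.

The restriction to binary Reed-Muller codes cannot simply be dropped. Let
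$\cC$ be the ternary code of length $9$ and dimension $6$ given by the
polynomials of degree at most two on $\F_3^2$. Its dual consists of the
affine functions, so $\dim\cC_J=1$ if $J$ is a line, and $\dim\cC_J=|J|-3$
if $|J|\ge4$. In every coordinate order, the middle node of the path
therefore has $\kappa_v=4$. On the other hand, placing three parallel lines
on the three leaves of a star gives $\kappa_v=3$ at all four nodes. Hence
$\kappa(\cC)<\tau(\cC)$.

\section*{Appendix A: Proof of Lemma~\ref{lem:W}}

As is usual for digit sums, and as in \cite{KT12}, we separate even and odd
integers. For any integer $s\ge0$, write $s'=\lceil s/2\rceil$ and
$s''=\lfloor s/2\rfloor$. These are the numbers of even and of odd integers
in $[0,s-1]$. From $\wt(2x)=\wt(x)$ and $\wt(2x+1)=\wt(x)+1$, we get
\begin{equation}\label{eq:half}
W_t(s)=W_t(s')+W_{t-1}(s'').
\end{equation}
The difference $D_t(s)=W_{t-1}(s)-W_t(s)$ counts the integers of weight
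exactly $t-1$ in $[0,s-1]$, so it is non-negative and non-decreasing in $s$.
Interchanging $s'$ and $s''$ therefore cannot decrease the right-hand side
of (\ref{eq:half}). In other words,
\begin{equation}\label{eq:swap}
W_t(x+y)\le W_t(x)+W_{t-1}(y)\qquad\text{if }|x-y|\le1.
\end{equation}
Both inductions below treat all admissible values of $t$ at once.

\medskip

(a) We use induction on $s=a+p$. The case $p=0$ is trivial, and the case
$p=a$ is (\ref{eq:half}). So let $0<p<a$, which implies $s',s''<s$. The
interval $[a,s-1]$ contains $x=s'-a'$ even integers and $y=s''-a''$ odd
ones. Thus $x+y=p$, $|x-y|\le1$, and $x,y\le p'\le a''\le a'$. By
(\ref{eq:half}), (\ref{eq:swap}) and the induction hypothesis,
\begin{align*}
W_t(a)+W_{t-1}(p)
&\le\bigl(W_t(a')+W_{t-1}(x)\bigr)+\bigl(W_{t-1}(a'')+W_{t-2}(y)\bigr)\\
&\le W_t(s')+W_{t-1}(s'')=W_t(s).
\end{align*}

(b) We use induction on $s=p+q+1$. If $t=1$, both sides equal $p+q$, so let
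$t\ge2$. If $p,q\le1$, the left-hand side is at most $W_2(3)=0$. Otherwise
$p''+q''\le p'+q'<p+q$. Since $s'\le p'+q'+1$ and $s''\le p''+q''+1$,
equation (\ref{eq:half}) and the induction hypothesis give
\begin{align*}
W_t(s)&\le W_t(p'+q'+1)+W_{t-1}(p''+q''+1)\\
&\le W_{t-1}(p')+W_{t-1}(q')+W_{t-2}(p'')+W_{t-2}(q'')\\
&=W_{t-1}(p)+W_{t-1}(q).
\end{align*}
This proves the lemma. \qed

\section*{Appendix B: Proof of Proposition~\ref{prop:rec}}

We already know that $\tau(m,m)=1$. Also, $W_m(2^m)=1$ and $W_m(s)=0$ for
$s<2^m$, so (\ref{eq:tauRM}) gives $\tau(0,m)=1$.

Let $0<r<m$, $t=m-r$ and $N=2^{m-2}$. The pairs $i\le j$ with $i+j=4N-1$ are
the pairs $(N+x,\,2N+y)$ and $(x,\,3N+y)$ with $x,y\ge0$ and $x+y=N-1$. On
the four quarters of $[0,4N-1]$, the two leading digits contribute $0,1,1,2$
to the weight. Hence
\begin{align*}
W_t(N+x)+W_t(2N+y)&=W_t(2N)+W_t(N)+W_{t-1}(x)+W_{t-1}(y),\\
W_t(x)+W_t(3N+y)&=W_t(2N)+W_{t-1}(N)+W_t(x)+W_{t-2}(y).
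\end{align*}
In the notation of Appendix~A, the second line minus the first is
$D_t(N)-D_t(x)+D_{t-1}(y)\ge0$. So it is enough to minimize the first line.

By (\ref{eq:tauRM}) for $\RM(r-1,m-2)$, the least value of
$W_{t-1}(x)+W_{t-1}(y)$ is $W_{t-1}(N)-\tau(r-1,m-2)$. By (\ref{eq:half}),
$W_t(N)+W_{t-1}(N)=W_t(2N)$. The minimum in (\ref{eq:tauRM}) is therefore
$2W_t(2N)-\tau(r-1,m-2)$. Using (\ref{eq:half}) once more, we obtain
\[
\tau(r,m)-\tau(r-1,m-2)=W_t(4N)-2W_t(2N)=D_t(2N)=\binom{m-1}{t-1},
\]
and the last number equals $\binom{m-1}{r}$. \qed

\end{document}
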